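\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\out}{\mathrm{Out}(\F)}

\title{Relative hyperbolicity of free-by-cyclic extensions without flaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the mapping torus of a free group automorphism is relatively hyperbolic if and only if the automorphism grows exponentially. The main step draws a graph on the limit $\R$-tree of a train track map and checks directly that it is fine and hyperbolic. We need neither a flaring estimate nor the combination theorems of Bestvina-Feighn and Mj-Reeves. The description of the peripheral subgroups and Brinkmann's theorem follow as corollaries.
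\end{abstract}

\section{Introduction}

Let $\F$ be a nontrivial free group of finite rank, let $\phi\in\out$, and let $\Phi$ be a lift of $\phi$ to $\mathrm{Aut}(\F)$. The \emph{mapping torus} $\Gamma=\langle \F,t\mid tgt^{-1}=\Phi(g),\ g\in\F\rangle$ fits into an exact sequence
\[1\to\F\to\Gamma\to\Z\to1 .\]
By work of Bestvina-Feighn \cite{BF92}, Bestvina-Feighn-Handel \cite{BFH97} and Brinkmann \cite{Br00}, $\Gamma$ is hyperbolic exactly when $\phi$ has no nontrivial periodic conjugacy class. We give a new proof of the relative counterpart of this result.

\begin{thmmain}
The group $\Gamma$ is strongly hyperbolic relative to a finite collection of proper subgroups if and only if $\phi$ is exponentially growing.
\end{thmmain}

The ``only if'' direction follows from work of Macura \cite{Mac02}; see also Button-Kropholler \cite{BK16} and Hagen \cite{Hag19}. The ``if'' direction was announced by Gautero-Lustig \cite{GaL07} and proved by Ghosh \cite{Gho23} and by Dahmani-Li \cite{DL22}. Ghosh uses completely split train tracks and weak attraction theory. Dahmani and Li use train tracks for free products and the structure of polynomially growing subgroups. Both proofs identify a peripheral structure on $\F$, show that relative lengths flare under $\phi$ or $\phi^{-1}$, and then apply the combination theorem of Mj-Reeves \cite{MjR08}.

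The proof below has none of these three steps. It does not study the dynamics of $\phi^{-1}$, and it does not separate geometric from nongeometric strata. Its inputs are the top stratum of one Bestvina-Handel relative train track map, the ``guessing geodesics'' criterion, and basic properties of relatively hyperbolic groups. These are stated in Section \ref{prelim}.

\medskip
\textbf{Idea of proof:} If the top stratum grows exponentially, then $\Gamma$ acts by homotheties on a limit $\R$-tree $T$. We cut the edges of the train track at finitely many points and call the $\Gamma$-translates of their images in $T$ \emph{tiles}. The tiles are the edges of a graph $K$. Bounded cancellation leaves only finitely many relative positions for two arcs of $T$ with a substantial overlap, and this makes $K$ fine. To guess a geodesic of $K$ from $x$ to $y$, we move along $[x,y]\subset T$ and record at each point the largest centered arc that lies in a single tile. Triangles of such paths are thin because triangles in $T$ are tripods. If the top stratum does not grow exponentially, then $\Gamma$ splits over infinite cyclic subgroups and we induct on the rank.

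\medskip
Several ingredients are borrowed. The tree $T$ and its bounded backtracking come from Gaboriau-Jaeger-Levitt-Lustig \cite{GJLL98}. Lemma \ref{break} is a variant of the finiteness of indivisible Nielsen paths \cite[Lemma 4.2.5]{BFH00}. The gluing in Section \ref{induction} is that of Bigdely-Wise \cite[Theorem 1.4]{BW13}, and Dahmani-Li also treat cyclic splittings separately in their induction. Section \ref{poly} is close to the malnormality argument of \cite{BK16}. We include proofs of all of these. The new part is the graph $K$ and the direct proof that it is fine and hyperbolic.

In Section \ref{apps} we deduce that the peripheral subgroups can be taken to be mapping tori of polynomially growing automorphisms, and we recover Brinkmann's theorem.

\section{Preliminaries}\label{prelim}

The \emph{height} of an element of $\Gamma$ is its image in $\Z$. Note that $\Gamma$ is torsion-free.

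\medskip
\textbf{Growth:} We say that $\phi$ is \emph{exponentially growing} if $\limsup_n|\Phi^n(g)|^{1/n}>1$ for some $g\in\F$. It is standard that this is equivalent to the exponential growth of some conjugacy class, and to the existence of an attracting lamination, and that otherwise the growth is polynomial \cite{BH92,BFH00,Lev09}. Accordingly we call $\Gamma$ \emph{exponential} or \emph{polynomial}. For $s\in\Gamma$ and $h\in\F$ we have
\begin{equation}\label{cocycle}
(hs)^ns^{-n}=h\,(shs^{-1})\cdots(s^{n-1}hs^{1-n}).
\end{equation}
Hence, for any one element $s$ of positive height, $\Gamma$ is polynomial if and only if $|s^ngs^{-n}|$ is subexponential in $n$ for all $g\in\F$.

A \emph{sub-mapping torus} is a subgroup $\Delta\le\Gamma$, not contained in $\F$, whose \emph{fiber} $\Delta\cap\F$ is finitely generated. It is the mapping torus of an automorphism of its fiber. Finitely generated subgroups of $\F$ are undistorted, so sub-mapping tori of a polynomial $\Gamma$ are polynomial.

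\medskip
\textbf{Relative train track maps:} We use only the following part of \cite[Theorem 5.12 and Lemma 5.8]{BH92}. The class $\phi$ is represented by a homotopy equivalence $f_0:G\to G$ of a finite graph without valence one vertices, sending vertices to vertices and edges to reduced paths. There is a proper invariant subgraph $G'$, possibly empty, such that the transition matrix $M$ of the set $H$ of edges outside $G'$ is irreducible. (The top stratum $H$ is not a zero stratum, as $f_0$ is onto.) If the Perron-Frobenius eigenvalue $\lambda$ of $M$ is $1$, then $M$ is a permutation matrix. If $\lambda>1$ and $E\in H$, then no edge of $H$ cancels when $f_0^n(E)$ is tightened.

\begin{lemma}\label{dichotomy}
There is a simplicial $\F$-tree $S$ with at least one edge, finite quotient, trivial edge stabilizers, and vertex stabilizers that are free factors of smaller rank. There is also a surjection $f:S\to S$, sending vertices to vertices, with $f(gp)=\Phi(g)f(p)$, such that one of the following holds.
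\begin{description}
\item[(NEG)] $f$ is a simplicial automorphism.
\item[(EG)] For some $\lambda>1$ and some $\F$-invariant positive edge lengths, $f^n$ multiplies distances within each edge by $\lambda^n$, for all $n\ge1$. Moreover there is $C_0$ such that $f([p,q])$ lies in the $C_0$-neighborhood of $[f(p),f(q)]$ for all $p,q\in S$.
\end{description}
\end{lemma}

\begin{proof}
Obtain $S$ from the universal cover $\widetilde G$ by collapsing each component of the preimage of $G'$. The lift of $f_0$ corresponding to $\Phi$ induces a map on the vertices of $S$, which we extend linearly over edges. It is onto because $M$ is irreducible.

If $\lambda=1$, then $f$ is simplicial and bijective on edges, so it is an automorphism of the tree. If $\lambda>1$, take the edge lengths from a Perron-Frobenius eigenvector. Then $f$ is $\lambda$-Lipschitz, and $f^n$ multiplies the distance between the endpoints of an edge by exactly $\lambda^n$. This gives the first assertion. The second is the bounded cancellation lemma \cite{Coo87} for $\widetilde G$. It passes to $S$ because the collapse is Lipschitz and maps segments onto segments.
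\end{proof}

\subsection{Relatively hyperbolic groups}

A graph is \emph{fine} if, for each $k$, every edge lies in only finitely many embedded cycles of length $k$. A \emph{Bowditch graph} for a finitely generated torsion-free group is a connected, fine, hyperbolic graph on which the group acts with trivial edge stabilizers and finitely many orbits of edges. The nontrivial vertex stabilizers are the \emph{peripheral subgroups}. The existence of a Bowditch graph with given peripheral subgroups is equivalent to strong hyperbolicity relative to representatives of their conjugacy classes \cite{Bow12,Hru10,Osi06a}. These subgroups are proper exactly when the group fixes no vertex. We use two standard facts.

\begin{description}
\item[(R1)] Distinct peripheral subgroups intersect trivially, and each is its own normalizer \cite[Proposition 2.36]{Osi06a}.
\item[(R2)] If $s\ne1$ lies in no peripheral subgroup, then its centralizer lies in a maximal cyclic subgroup $E(s)$, and the group remains relatively hyperbolic when the conjugates of $E(s)$ are added to the peripheral subgroups \cite[Theorem 4.3 and Corollary 1.7]{Osi06b}.
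\end{description}

The following criterion is due to Masur-Schleimer \cite{MS13} and Bowditch.

\begin{lemma}[{\cite[Proposition 3.1]{Bow14}}]\label{guess}
Let $K$ be a connected graph. Suppose that each pair of vertices $x,y$ is contained in a connected subgraph $\mathcal L(x,y)$, and that there is a constant $D$ such that
\begin{enumerate}
\item $\mathcal L(x,y)$ has diameter at most $D$ whenever $d(x,y)\le1$;
\item $\mathcal L(x,y)$ lies in the $D$-neighborhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all $x,y,z$.
\end{enumerate}
Then $K$ is hyperbolic.
\end{lemma}

\section{Exponential growth case}

In Sections \ref{limit}--\ref{hyp} we assume that (EG) holds, and we construct a Bowditch graph for $\Gamma$. Section \ref{induction} treats (NEG). An \emph{arc} is a nondegenerate compact segment of a tree. In a tree, $|pq|$ denotes distance and $|I|$ denotes length.

\subsection{The limit tree}\label{limit}

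Since $f$ is $\lambda$-Lipschitz, the pseudometrics $\lambda^{-n}|f^n(p)f^n(q)|$ on $S$ decrease to a limit. Let $\pi:S\to T$ be the associated metric quotient. The space $T$ is path connected and $0$-hyperbolic, so it is an $\R$-tree, and $\F$ acts on it by isometries. The rule $t\,\pi(p)=\pi(f(p))$ defines a bijection of $T$ that multiplies distances by $\lambda$. Thus $\Gamma$ acts on $T$, and an element of height $n$ multiplies distances by $\lambda^n$.

Call a segment of $S$ \emph{legal} if $\pi$ is isometric on it. Edges are legal, and $f$ maps legal segments homothetically onto legal segments. Every arc of $T$ is covered by the images of finitely many edges.

\begin{lemma}\label{growthEG}
The group $\F$ fixes no point of $T$, and $\Gamma$ is exponential.
\end{lemma}

\begin{proof}
The tree $T$ is unbounded, and $\F$-orbits are coarsely dense in it. So $\F$ fixes no point. Being finitely generated, $\F$ then contains an element $g$ of translation length $\tau>0$. The translation length of $\Phi^n(g)$ is $\lambda^n\tau$, and translation length is at most a constant times word length.
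\end{proof}

Put $C=C_0/(\lambda-1)$.

\begin{lemma}\label{overlap}\leavevmode
\begin{enumerate}
\item If $\pi(p)=\pi(q)$, then $\pi([p,q])$ lies in the closed $C$-ball about $\pi(p)$.
\item Let $\alpha,\beta$ be legal segments, and let $p\in\alpha$ and $q\in\beta$ have the same image. If this image is more than $C$ away from both ends of $\pi\alpha\cap\pi\beta$, then $p=q$.
\item Given arcs $I,J\subset T$ and $\epsilon>0$, only finitely many $\gamma\in\Gamma$ satisfy
\[|I\cap\gamma J|\ge\epsilon\max\{|I|,|\gamma J|\}.\]
In particular, arcs of $T$ have trivial stabilizers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $z\in[p,q]$, induction shows that $f^n(z)$ is within $C_0(1+\dots+\lambda^{n-1})\le C\lambda^n$ of $[f^n(p),f^n(q)]$. Divide by $\lambda^n$ and let $n\to\infty$.

(2) Let $p^\pm\in\alpha$ and $q^\pm\in\beta$ lie over the two ends of $\pi\alpha\cap\pi\beta$. By (1), $p$ lies on neither $[p^-,q^-]$ nor $[q^+,p^+]$. But $p\in[p^-,p^+]\subset[p^-,q^-]\cup[q^-,q^+]\cup[q^+,p^+]$. So $p\in\beta$, and $p=q$.

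(3) The inequality allows only finitely many heights for $\gamma$. Fixing the height and translating $J$, we may assume $\gamma\in\F$. Covering $I$ and $J$ by images of edges, it suffices to show that for edges $e,e'$ and $\delta>0$ only finitely many $g\in\F$ satisfy $|\pi e\cap g\pi e'|\ge\delta$. Fix $n$ with $\lambda^n\delta>2C$. By (2), the edge paths $f^n(e)$ and $\Phi^n(g)f^n(e')$ share an edge. Edge stabilizers are trivial, so there are finitely many such $g$. Finally, arc stabilizers are finite, and $\Gamma$ is torsion-free.
\end{proof}

\subsection{Tiles}

Call $p\in S$ a \emph{break point} if there are legal edge paths $\alpha,\beta$ with the same initial vertex such that $p\in\alpha$ and $\pi(p)$ is the far end of $\pi\alpha\cap\pi\beta$. The set $W$ of break points is $\F$-invariant and contains every vertex (take $\alpha=\beta$). Applying $f$ to $\alpha$ and $\beta$ shows that $f(W)\subset W$.

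\begin{lemma}\label{break}
Each edge of $S$ contains finitely many break points.
\end{lemma}

\begin{proof}
Let $p$ be a break point interior to the edge $e$, with $\alpha,\beta$ as above, and let $q\in\beta$ have $\pi(q)=\pi(p)$. After deleting the common initial part of $\alpha$ and $\beta$, their initial vertex $o$ lies on $[p,q]$. So $|op|=|oq|\le C$ by Lemma \ref{overlap}(1).

Let $e'$ be the edge of $\beta$ containing the end of $[o,q]$ in an arc. Parametrize $e$ and $e'$ by arclength, away from $o$, starting at vertices $u$ and $u'$. Both $|ou|$ and $|ou'|$ are sums of edge lengths and are at most $C$. So $\delta=|ou'|-|ou|$ lies in a fixed finite set. We have
\[\pi e(r+\delta)=\pi e'(r)\]
for all $r$ in a nondegenerate interval beginning at $\max\{0,-\delta\}$. Arc stabilizers are trivial, so for a given oriented edge $e$ and a given $\delta$, at most one oriented edge $e'$ in each $\F$-orbit has this property. Finally $e$ and $e'$ determine $p$, since $\pi(p)$ is the far end of $\pi e\cap\pi e'$.
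\end{proof}

The break points cut $S$ into finitely many $\F$-orbits of arcs, which we call \emph{cells}. For $n\in\Z$, an \emph{$n$-tile} is an arc $a=t^n\pi(\sigma)$ with $\sigma$ a cell. For $j\le n$ we have $a=t^j\pi(\alpha)$, where $\alpha=f^{n-j}(\sigma)$ is a legal segment with endpoints in $W$. The points of $t^j\pi(\alpha\cap W)$ are the \emph{$j$-points} of $a$. They cut $a$ into $j$-tiles. (We fix one presentation $t^n\pi(\sigma)$ of each tile.)

Let $V=\pi(W)$. Then $tV\subset V$, and $t$ acts injectively on the finite set $V/\F$, so $tV=V$.

\medskip
\textbf{The graph $K$:} The vertex set of $K$ is $V$, and $x,y$ are adjacent when $[x,y]$ is a tile. We write $d$ for the distance in $K$. The $0$-tiles already connect $V$. The group $\Gamma$ acts on $K$ with finitely many orbits of edges and trivial edge stabilizers.

\medskip
Let $L$ be the largest length of an edge of $S$, and put $B=2C+2L$.

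\begin{lemma}\label{cut}
Let $a,b$ be tiles such that $a\cap b$ is an arc, and let $m$ be an endpoint of this arc. Then $m$ is a $j$-point of $a$ for all sufficiently negative $j$. If $m$ is interior to both $a$ and $b$, this holds whenever $B\lambda^j\le|a\cap b|$.
\end{lemma}

\begin{proof}
Let $B\lambda^j\le|a\cap b|$. An $n$-tile has length at most $L\lambda^n$, so we can write $a=t^j\pi(\alpha)$ and $b=t^j\pi(\beta)$ as above. Let $p\in\alpha$ and $q\in\beta$ correspond to $m$. We must show that $p\in W$.

Replacing the two cells by the edges containing them enlarges $\alpha,\beta$ to legal edge paths $\hat\alpha,\hat\beta$. It enlarges $a,b$ to arcs $\hat a,\hat b$ that do not depend on $j$. By Lemma \ref{overlap}(2), $\alpha$ and $\beta$ share a vertex $o$ corresponding to an interior point of $a\cap b$.

If $m$ is an endpoint of $\hat a\cap\hat b$, then the parts of $\hat\alpha,\hat\beta$ that start at $o$ and head towards $p,q$ exhibit $p$ as a break point. This is always the case when $m$ is interior to both $a$ and $b$.

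Otherwise $m$ is an endpoint of $a$ or of $b$, so $p$ or $q$ lies in $W$. As $m$ is now interior to $\hat a\cap\hat b$, Lemma \ref{overlap}(2) gives $p=q$ for all sufficiently negative $j$.
\end{proof}

\begin{lemma}\label{tiling}
For distinct $x,y\in V$, the arc $[x,y]$ is a concatenation of finitely many tiles.
\end{lemma}

\begin{proof}
By induction on $d(x,y)$, we may assume that $[x,y']$ is such a concatenation and that $b=[y',y]$ is a tile. Let $m$ be the median of $x,y',y$ in $T$. If $m=y'$ we are done. Otherwise let $a$ be the tile of the concatenation that contains an initial arc of $[m,y']$. Then $m$ is an endpoint of the arc $a\cap b$. By Lemma \ref{cut}, $m$ is a $j$-point of both $a$ and $b$ for some $j$. So $[x,m]$ and $[m,y]$ are concatenations of tiles, possibly empty.
\end{proof}

\subsection{Fineness}

\begin{proposition}\label{fine}
The graph $K$ is fine.
\end{proposition}

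\begin{proof}
A \emph{$k$-gon} is a cyclic sequence of $k\ge3$ distinct points of $T$, and its sides are the arcs joining consecutive points. We claim that if $\mathcal A$ is a finite union of $\Gamma$-orbits of arcs, then the $k$-gons with sides in $\mathcal A$ fall into finitely many $\Gamma$-orbits. Since arc stabilizers are trivial, this is equivalent to each arc being a side of only finitely many of them. The proposition is the case where $\mathcal A$ is the set of tiles.

We induct on $k$. Let $a$ be a longest side of such a $k$-gon. As $T$ is a tree, the other sides cover $a$, so one of them, say $b$, satisfies $|a\cap b|\ge|a|/k$. By Lemma \ref{overlap}(3), the pair $(a,b)$ lies in one of finitely many orbits. If $k=3$, this pair determines the vertices. If $k>3$, some diagonal $c$ joins an endpoint of $a$ to an endpoint of $b$. The arcs $c$ that arise in this way form finitely many orbits, which we add to $\mathcal A$. Now $c$ cuts the $k$-gon into two polygons with fewer sides. By induction, once $c$ is fixed there are finitely many possibilities for each.
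\end{proof}

\subsection{Hyperbolicity}\label{hyp}

For $u,u'\in V$, we write $u\approx u'$ if $d(u,u')$ is bounded by a constant depending only on $f$.

Given $r>0$, let $j$ be the largest integer with $B\lambda^j\le r$. A tile of length at least $r$ is cut by its $j$-points into tiles, which we call its \emph{$r$-pieces}. Their lengths lie in $[\kappa r,r/2]$, where $\kappa$ is the least length of a cell divided by $B\lambda$. Hence every subarc of length at least $r$ contains an $r$-piece.

A \emph{leaf segment} is an arc of $T$ contained in a tile. By the above, every leaf segment $J$ contains a tile of length at least $\kappa|J|$. Choose one, and let $w(J)\in V$ be one of its endpoints.

\begin{lemma}\label{leaf}\leavevmode
\begin{enumerate}
\item If $I\subset J$ are leaf segments and $|I|\ge|J|/10$, then $w(I)\approx w(J)$.
\item If $J$ is a subarc of a tile and contains its endpoint $m$, then $w(J)\approx m$.
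\item Let $X,Y,Z$ be arcs of equal length that leave a point $m$ in three different directions. If $X\cup Z$ and $Y\cup Z$ are leaf segments, then $m\in V$ and $w(Z)\approx m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that any two tiles $a,a'$ of length at least $\epsilon|J|$ inside a leaf segment $J$ are at bounded distance in $K$, where $\epsilon=\kappa/10$. Take a tile containing $J$. Those of its $\epsilon|J|$-pieces that lie in $J$ form a path in $K$ of length at most $1/(\kappa\epsilon)$. One of them, say $b$, lies in $a$, and $|b|\ge\kappa\epsilon|a|$. By Lemma \ref{overlap}(3), such pairs of tiles $(a,b)$ form finitely many $\Gamma$-orbits. So $a$ is at bounded distance from the path, and likewise for $a'$.

This proves (1). It also proves (2), because the $|J|$-piece with endpoint $m$ lies in $J$. For (3), take tiles $a\supset X\cup Z$ and $b\supset Y\cup Z$. The point $m$ is interior to both, and it is an endpoint of $a\cap b\supset Z$. By Lemma \ref{cut}, it is an endpoint of a $|Z|$-piece of $a$ lying in $Z$. We conclude as in (2).
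\end{proof}

We now guess the geodesics. For $x,y\in V$ and $p\in[x,y]$, let $\rho_{xy}(p)$ be the supremum of the $r$ for which $[x,y]$ contains a leaf segment of length $2r$ centered at $p$. Set $\rho_{xy}(p)=0$ if there is no such $r$. The function $\rho_{xy}$ is $1$-Lipschitz. It vanishes at $x$ and $y$, and by Lemma \ref{tiling} all its zeros lie in $V$.

If $\rho_{xy}(p)>0$, let $J_{xy}(p)\subset[x,y]$ be the leaf segment of length $\rho_{xy}(p)$ centered at $p$, and put $w_{xy}(p)=w(J_{xy}(p))$. If $\rho_{xy}(p)=0$, put $w_{xy}(p)=p$. Define
\[A(x,y)=\{w_{xy}(p):p\in[x,y]\}.\]
This set contains $x$ and $y$, and $A(x,y)=A(y,x)$.

\begin{lemma}\label{connected}
Every $p\in[x,y]$ has a neighborhood in $[x,y]$ on which $w_{xy}\approx w_{xy}(p)$. If $d(x,y)\le1$, then $A(x,y)$ has uniformly bounded diameter.
\end{lemma}

\begin{proof}
Suppose $\rho_{xy}(p)>0$. For $q$ close to $p$, the arcs $J_{xy}(p)$ and $J_{xy}(q)$ overlap in more than half of each, and Lemma \ref{leaf}(1) applies.

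Suppose $\rho_{xy}(p)=0$. Let $a\subset[x,y]$ be a tile with endpoint $p$, and let $q\ne p$ lie in the half of $a$ nearest to $p$. Then $\rho_{xy}(q)=|pq|$. So $J_{xy}(q)$ is the middle half of the subarc of $a$ of length $2|pq|$ starting at $p$. Lemma \ref{leaf}(1) and (2) give $w_{xy}(q)\approx p$. By Lemma \ref{tiling}, this covers a neighborhood of $p$. Taking $a=[x,y]$ and $p\in\{x,y\}$ proves the last statement.
\end{proof}

\begin{lemma}\label{thin}
For all $x,y,z\in V$, the set $A(x,y)$ lies in a uniformly bounded neighborhood of $A(x,z)\cup A(y,z)$.
\end{lemma}

\begin{proof}
Assume $x\ne y$, and let $m$ be the median of $x,y,z$ in $T$. We begin with an observation, which holds equally for $[y,z]$.
\begin{itemize}
\item[$(\ast)$] Suppose $\rho_{xz}(m)\le2r$. If $I\subset[x,z]$ is a leaf segment of length at least $r/3$ contained in the closed $r$-ball about $m$, then $w(I)$ is uniformly close to $A(x,z)$.
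\end{itemize}
Indeed, the midpoint $q$ of $I$ satisfies $|I|/2\le\rho_{xz}(q)\le3r\le9|I|$. So Lemma \ref{leaf}(1) applies to the concentric arcs $I$ and $J_{xz}(q)$.

Let $p\in[x,y]$. By Lemma \ref{connected} we may assume $p\neq m$, and by symmetry $p\in[x,m]$. If $\rho_{xy}(p)<|pm|$, then $\rho_{xz}(p)=\rho_{xy}(p)$ and $w_{xz}(p)=w_{xy}(p)$, and we are done.

Otherwise let $I$ be the half of $J_{xy}(p)$ on the side of $x$, and put $r=3|I|$. Then $w(I)\approx w_{xy}(p)$. Since $|pm|\le2|I|$, the arc $I\subset[x,m]$ lies in the closed $r$-ball about $m$. Write $X_R,Y_R,Z_R$ for the initial arcs of length $R$ of $[m,x],[m,y],[m,z]$.

\textbf{Case 1:} $\rho_{xz}(m)\le2r$. Apply $(\ast)$ to $I$.

In the remaining cases $X_r\cup Z_r$ is a leaf segment containing $I$, so $w(I)\approx w(Z_r)$ by Lemma \ref{leaf}(1).

\textbf{Case 2:} $\rho_{xz}(m)>2r$ and $\rho_{yz}(m)\le2r$. Apply $(\ast)$ to $Z_r\subset[y,z]$.

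\textbf{Case 3:} $2R:=\min\{\rho_{xz}(m),\rho_{yz}(m)\}>2r$. Then $X_R\cup Z_R$ and $Y_R\cup Z_R$ are leaf segments. Lemma \ref{leaf}(3), used with the lengths $r$ and $R$, gives $w(Z_r)\approx m\approx w(Z_R)$. Now apply $(\ast)$, with $R$ in place of $r$, to $Z_R$ inside whichever of $[x,z]$ and $[y,z]$ attains the minimum.
\end{proof}

\begin{proposition}\label{EG}
In case (EG), $K$ is a Bowditch graph for $\Gamma$, and $\Gamma$ fixes no vertex of $K$.
\end{proposition}

\begin{proof}
Since $[x,y]$ is connected, Lemma \ref{connected} gives a uniform $D$ such that the $D$-neighborhood of $A(x,y)$ spans a connected subgraph $\mathcal L(x,y)$. Lemmas \ref{connected} and \ref{thin} verify the hypotheses of Lemma \ref{guess}, so $K$ is hyperbolic. It is fine by Proposition \ref{fine}, and there is no fixed vertex by Lemma \ref{growthEG}.
\end{proof}

\subsection{Induction on the rank}\label{induction}

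An \emph{invariant splitting} is a simplicial tree, with at least one edge, on which $\Gamma$ acts without inversions and $\F$ acts with trivial edge stabilizers and finitely many orbits of edges. In case (NEG), letting $t$ act as $f$ makes the barycentric subdivision of $S$ an invariant splitting. We continue to denote it by $S$.

Given an invariant splitting, choose $N\ge1$ such that $t^N$ preserves every $\F$-orbit of edges. Then each edge $e$ is fixed by exactly one element $s_e$ of height $N$, and
\[s_{\gamma e}=\gamma s_e\gamma^{-1}\qquad(\gamma\in\Gamma).\]
The edge stabilizers $\Gamma_e$ are infinite cyclic. Each vertex stabilizer $\Gamma_v$ is a sub-mapping torus whose fiber is the free factor $\F_v$.

\begin{lemma}\label{growthNEG}
If all vertex stabilizers of an invariant splitting are polynomial, then so is $\Gamma$.
\end{lemma}

\begin{proof}
If the edges $e,e'$ meet at $v$, then $s_{e'}=hs_e$ with $h\in\F_v$. By \eqref{cocycle}, $|s_{e'}^ns_e^{-n}|$ is subexponential in $n$. Multiplying along an edge path, the same holds for any two edges. For $g\in\F$ and $e'=ge$, this element is $g\cdot s_e^ng^{-1}s_e^{-n}$.
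\end{proof}

\begin{proposition}\label{if}
If $\Gamma$ is exponential, then it has a Bowditch graph with no fixed vertex.
\end{proposition}

\begin{proof}
We induct on the rank of $\F$. By Proposition \ref{EG}, we may assume that (NEG) holds. We choose, equivariantly in the vertex $v$ of $S$, a Bowditch graph $K_v$ for $\Gamma_v$ in which every incident edge group fixes a vertex.

If $\Gamma_v$ is polynomial, let $K_v$ be a point. If $\Gamma_v$ is exponential, then by induction it is hyperbolic relative to proper subgroups. The incident edge groups are cyclic and form finitely many conjugacy classes in $\Gamma_v$. So by (R2) we can add cyclic peripheral subgroups until each incident edge group lies in a peripheral subgroup. As $\Gamma_v$ is not cyclic, the corresponding graph $K_v$ has no vertex fixed by $\Gamma_v$.

For each edge $e=[v,v']$ of $S$, identify a vertex of $K_v$ fixed by $\Gamma_e$ with a vertex of $K_{v'}$ fixed by $\Gamma_e$, making the choices equivariantly. The result is a connected $\Gamma$-graph $K$ with trivial edge stabilizers and finitely many orbits of edges. Because $S$ is a tree, each $K_v$ embeds in $K$, and every embedded cycle of $K$ lies in a single $K_v$. There are finitely many $K_v$ up to isomorphism, so $K$ is fine and hyperbolic.

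By Lemma \ref{growthNEG}, some $\Gamma_v$ is exponential. If $\Gamma$ fixed a vertex of $K$, then $\Gamma_v$ would fix the unique vertex of $K_v$ nearest to it, which is impossible.
\end{proof}

\section{Polynomial growth case}\label{poly}

\begin{proposition}\label{onlyif}
Fix a Bowditch graph for $\Gamma$. Every polynomial sub-mapping torus $\Delta$ with nontrivial fiber lies in a peripheral subgroup.
\end{proposition}

\begin{proof}
We induct on the rank of the fiber. Apply Lemma \ref{dichotomy} to $\Delta$. Lemma \ref{growthEG} excludes (EG), so $\Delta$ has an invariant splitting whose vertex groups $\Delta_v$ are polynomial and have fibers of smaller rank. Define the elements $s_e\in\Delta$ as in Section \ref{induction}. At each vertex $v$ there are two possibilities. Either $\Delta_v$ has trivial fiber, and then all edges at $v$ have the same $s_e$; or $\Delta_v$ lies in a peripheral subgroup, by induction.

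Some $s_e$ lies in a peripheral subgroup $P$. This is clear if the second possibility ever occurs. If it does not, then all the $s_e$ coincide and are central in the noncyclic group $\Delta$, and (R2) applies.

If $s_e\in P$ and $e'$ is adjacent to $e$, then $s_{e'}\in P$, using (R1) in the second possibility. So $P$ contains every $s_e$. For $\gamma\in\Delta$ we get $1\ne s_{\gamma e}\in P\cap\gamma P\gamma^{-1}$, and hence $\gamma\in P$ by (R1).
\end{proof}

\begin{theorem}\label{main}
The group $\Gamma$ is strongly hyperbolic relative to a finite collection of proper subgroups if and only if $\phi$ is exponentially growing.
\end{theorem}

\begin{proof}
Combine Proposition \ref{if} with the case $\Delta=\Gamma$ of Proposition \ref{onlyif}.
\end{proof}

\section{Applications}\label{apps}

The same induction recovers the description of the peripheral subgroups in \cite{GaL07,Gho23,DL22}. For this we use two further results, neither of which was needed for Theorem \ref{main}.
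\begin{itemize}
\item If $\F$ acts isometrically on an $\R$-tree with trivial arc stabilizers and no fixed point, then point stabilizers have smaller rank than $\F$ \cite[Theorem III.2]{GL95}.
\item If a finitely generated group is hyperbolic relative to $\{P_i\}$, and each $P_i$ is hyperbolic relative to $\{P_{ij}\}$, then the group is hyperbolic relative to $\{P_{ij}\}$ \cite[Corollary 1.14]{DS05}.
\end{itemize}

\begin{corollary}\label{peripheral}
The group $\Gamma$ is hyperbolic relative to a finite collection of polynomial sub-mapping tori.
\end{corollary}

\begin{proof}
We induct on the rank. If $\Gamma$ is polynomial, take $\Gamma$ itself. In case (EG), the stabilizer of a point of $V$ is not contained in $\F$, because $V/\F$ is finite. Its fiber has smaller rank by the first result above. We conclude by induction and the second result.

In case (NEG), repeat the proof of Proposition \ref{if}, starting from the structures on the groups $\Gamma_v$ given by induction. The cyclic subgroups added there are sub-mapping tori with trivial fiber. Let $P$ be a nontrivial stabilizer of a vertex $x$ of $K$. If $x$ is not a gluing point, then $P$ is peripheral in some $\Gamma_v$, and so it is a polynomial sub-mapping torus.

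Otherwise the edges of $S$ whose gluing point is $x$ form a subtree $S_x$. The group $P$ acts on $S_x$, and its vertex stabilizers are peripheral subgroups of the $\Gamma_v$. An element of $\Gamma$ carrying one edge of $S_x$ to another fixes $x$, so $P$ has finitely many orbits of edges in $S_x$. So does $P\cap\F$, since $P$ contains the elements $s_e$ for these edges. Hence $P\cap\F$ is finitely generated, and $S_x$ is an invariant splitting of $P$. By Lemma \ref{growthNEG}, $P$ is polynomial.
\end{proof}

\begin{corollary}[Brinkmann \cite{Br00}]
The group $\Gamma$ is hyperbolic if and only if $\phi$ has no nontrivial periodic conjugacy class.
\end{corollary}

\begin{proof}
A nontrivial periodic conjugacy class gives a subgroup $\Z^2$. Conversely, suppose that $\Gamma$ contains a polynomial sub-mapping torus with nontrivial fiber, and choose one whose fiber has least rank. The vertex groups of its (NEG) splitting have trivial fibers, so $s_e$ centralizes it. This gives a nontrivial periodic conjugacy class. Thus, if there is no such class, the peripheral subgroups in Corollary \ref{peripheral} are cyclic. A group that is hyperbolic relative to hyperbolic subgroups is hyperbolic \cite[Corollary 2.41]{Osi06a}.
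\end{proof}

\end{document}
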